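\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\parallelnp}{\mathrm{P}_{\|}^{\mathrm{NP}}}
\newcommand{\pnp}{\mathrm{P}^{\mathrm{NP}}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\YS}{\mathrm{YoungScore}}
\newcommand{\WYS}{\mathrm{WeakYoungScore}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\YW}{\textup{\texttt{Young Winner}}}
\newcommand{\YR}{\textup{\texttt{Young Ranking}}}
\newcommand{\ISM}{\textup{\texttt{Independent Set Member}}}
\newcommand{\PNE}{\textup{\texttt{Planar Noncritical Edge}}}

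\begin{document}
\sloppy

\title{Exact Complexity of the Winner Problem\\ for Spatial Young Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rothe, Spakowski, and Vogel proved that the winner and ranking problems for
Young elections are complete for $\parallelnp$, parallel access to NP. We
classify both problems for voters who rank the candidates by $\ell_p$ distance
in $\mathbb{R}^r$, for every $1\le p\le\infty$ and every dimension~$r$. They
are solvable in polynomial time on the line and in the $\ell_1$ and
$\ell_\infty$ planes. In every other case, including the Euclidean plane, they
are $\parallelnp$-complete. We also prove that they become $\pnp$-complete,
already in the Euclidean plane, when the multiplicities of the votes are
written in binary. In contrast, the corresponding problems for Dodgson
elections stay in~$\parallelnp$.
\end{abstract}

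\section{Introduction}

In 1989, Bartholdi, Tovey, and Trick~\cite{BTT89} showed that it is NP-hard to
tell who has won a Dodgson or a Kemeny election. Both problems later turned out
to be complete for $\parallelnp$, the class of sets decidable in polynomial
time with one round of queries to NP~\cite{HHR97,HSV05}. Rothe, Spakowski, and
Vogel~\cite{RSV03} proved the same for Young's scheme~\cite{You77}, which elects
the candidates who become Condorcet winners after the fewest deletions of
voters. Brandt et al.~\cite{BBHH15} extended this result to the variant that
asks only for weak Condorcet winners.

Much later work asks whether such hardness survives when preferences are
structured; see the survey~\cite{ELP25}. Young scores can be computed
efficiently for preferences that are single-peaked on a line or a
circle~\cite{PL20} or single-crossing~\cite{MF17}. They are NP-hard to compute
for group-separable preferences~\cite{FKO22}, and the winner problem remains
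$\parallelnp$-complete for ballots with two or three indifference classes,
depending on the variant~\cite{FH18}. In the spatial model, voters and
candidates are points and voters prefer closer candidates. Escoffier,
Spanjaard, and Tydrichov\'a~\cite{EST22} proved that Kemeny rankings are NP-hard
to compute in the $\ell_1$, $\ell_2$, and $\ell_\infty$ planes. On the other
hand, if \emph{every} point of the Euclidean plane is a candidate, then a
smallest set of voters whose deletion leaves an unbeaten point can be found in
polynomial time~\cite{LWWC15,BGM16}. To our knowledge, the complexity of Young's
scheme itself was not known in any fixed dimension above one.

In this paper, we determine it for every dimension and every $\ell_p$ norm
(Theorem~\ref{thm:main}). In Section~\ref{sec:hard}, we show that the theorem of
Rothe et al.\ holds already in dimension two if $1<p<\infty$, and in dimension
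three if $p\in\{1,\infty\}$. In Section~\ref{sec:easy}, we show that these
dimensions are optimal unless $\mathrm{P}=\mathrm{NP}$: in the $\ell_1$ and
$\ell_\infty$ planes, Young scores can be computed by linear programming, even
if the positions of the voters and candidates are unknown.

In Section~\ref{sec:hm}, we consider elections that are given as a list of
distinct votes with binary multiplicities. Fitzsimmons and
Hemaspaandra~\cite{FH19} proved that the winner problem for Kemeny elections
then becomes $\pnp$-complete. For Young and Dodgson elections they noted a
$\pnp$ upper bound, which leaves a gap to the known $\parallelnp$ lower bound.
We close both gaps: the Young problem is $\pnp$-complete, whereas the Dodgson
problem is $\parallelnp$-complete.

\section{Complexity of the Winner Problem for Spatial Young Elections}
\label{sec:hard}

\subsection{Some Background from Spatial Voting Theory}

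A \emph{preference profile} $\pair{C,V}$ consists of a finite set $C$ of
candidates and a multiset $V$ of voters, each given by a strict linear order
on~$C$. The \emph{margin} of $c$ over $d$ is the number of voters who prefer
$c$ to $d$ minus the number who prefer $d$ to~$c$. A candidate is a
\emph{Condorcet winner} if its margin over every other candidate is positive,
and a \emph{weak Condorcet winner} if all these margins are nonnegative.

Following~\cite{RSV03}, let $\YS(C,c,V)$ be the largest size of a submultiset
of $V$ in which $c$ is a Condorcet winner, or $0$ if there is none. Define
$\WYS(C,c,V)$ in the same way from weak Condorcet winners. We speak of the
\emph{strict} and the \emph{weak} variant of Young's scheme. All our complexity
results hold for both.

\begin{definition}
Let $1\le p\le\infty$ and $r\ge1$. A profile is an \emph{$\ell_p^r$ profile} if
its voters and candidates can be placed in $\mathbb{R}^r$ such that a voter $v$
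prefers $c$ to $d$ if and only if $\|v-c\|_p<\|v-d\|_p$.
\end{definition}

Several voters may occupy the same point. Since preferences are strict, no
voter is equidistant from two candidates. Every $\ell_p^r$ profile is also an
$\ell_p^{r+1}$ profile.

\subsection{Complexity Issues Related to Spatial Elections}
\label{sec:issues}

For either variant of the score, we study the two problems of~\cite{RSV03}.

\begin{quote}
\YW\\[1ex]
{\bf Instance:} A profile $\pair{C,V}$ and a candidate $c\in C$.\\
{\bf Question:} Is the score of $c$ maximum among all candidates?
\end{quote}

\begin{quote}
\YR\\[1ex]
{\bf Instance:} A profile $\pair{C,V}$ and candidates $c,c'\in C$.\\
{\bf Question:} Is the score of $c$ at least that of $c'$?
\end{quote}

Unless stated otherwise, the voters are listed one by one. Both problems are
then in $\parallelnp$, since one can ask in parallel, for every candidate and
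every $k\le\|V\|$, whether its score is at least~$k$. In the
\emph{high-multiplicity representation}, each distinct order is listed once,
with its multiplicity in binary. Both problems are then in $\pnp$, by binary
search. Our main result is the following.

\begin{theorem}
\label{thm:main}
Fix $1\le p\le\infty$ and $r\ge1$. Restricted to $\ell_p^r$ profiles, \YW{} and
\YR{} are solvable in polynomial time if $r=1$, or if $r=2$ and
$p\in\{1,\infty\}$. In all other cases they are $\parallelnp$-complete.
\end{theorem}

The restriction is understood as a promise on the input. Our algorithms need
only the preference orders. Our reductions can also output rational positions
if $p$ is rational or infinite, so the hard cases remain hard when positions
are supplied. Theorem~\ref{thm:main} follows from Theorems~\ref{thm:plane},
\ref{thm:space}, and~\ref{thm:easy} below.

We reduce from two graph problems. Let $\alpha(G)$ denote the independence
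number of a graph~$G$.

\begin{quote}
\ISM\\[1ex]
{\bf Instance:} A graph on $\{1,\dots,n\}$ with vertex weights $2^{k_i}$
written in binary, where the $k_i$ are nonnegative integers.\\
{\bf Question:} Is $\alpha_{\rm in}\ge\alpha_{\rm out}$, where
$\alpha_{\rm in}$ and $\alpha_{\rm out}$ are the maximum weights of an
independent set that contains, respectively avoids, vertex~$1$?
\end{quote}

\begin{quote}
\PNE\\[1ex]
{\bf Instance:} A planar graph $G$ with at least two edges and
$\alpha(G)\ge2$, and an edge $e^*$ of~$G$.\\
{\bf Question:} Is $\alpha(G)=\alpha(G-e^*)$?
\end{quote}

The next lemma collects routine variations on known results; compare the
vertex cover membership problem in~\cite{HSV05}.

\begin{lemma}
\label{lem:source}
\ISM{} is $\pnp$-hard, and it is $\parallelnp$-hard if all weights are~$1$.
\PNE{} is $\parallelnp$-hard.
\end{lemma}

\begin{proof}
It is $\pnp$-complete to decide whether the lexicographically largest
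satisfying assignment of a formula $\varphi(x_1,\dots,x_s)$ exists and sets
$x_s$ to true~\cite{Kre88}. Allowing the all-false assignment as well does not
change the answer, so assume that $\varphi$ is satisfiable. Convert it to
conjunctive normal form with auxiliary variables. Create a vertex of weight
$2^s$ for each occurrence of a literal, and join two occurrences if they are
complementary or belong to the same clause. For each $i\le s$, add a vertex
$x_i$ of weight $2^{s-i}$ adjacent to the occurrences of $\neg x_i$. An
independent set of maximum weight contains one occurrence from each clause,
together with exactly those $x_i$ that are true in the largest satisfying
assignment. Let $x_s$ be vertex~$1$.

Deciding whether $\alpha(G_1)\ge\alpha(G_2)$ is
$\parallelnp$-complete; see~\cite[Section~2.3]{RSV03}. Add an isolated vertex
to each of $G_1$ and $G_2$, call the first one vertex~$1$, and insert all edges
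between the two graphs. With unit weights, $\alpha_{\rm in}=\alpha(G_1)+1$ and
$\alpha_{\rm out}=\max\{\alpha(G_1),\alpha(G_2)+1\}$. This proves the second
claim.

For the third, add two isolated vertices to $G_1$ and an isolated edge $e^*$ to
$G_2$, and again insert all edges between the two graphs. The resulting graph
$G$ satisfies
\[
\alpha(G)=\max\{\alpha(G_1)+2,\alpha(G_2)+1\},\qquad
\alpha(G-e^*)=\max\{\alpha(G_1),\alpha(G_2)\}+2 .
\]
These numbers agree if and only if $\alpha(G_1)\ge\alpha(G_2)$. Draw $G$ in
general position with $e^*$ uncrossed. Garey, Johnson, and
Stockmeyer~\cite{GJS76} give a fixed planar gadget whose substitution for a
crossing raises the vertex cover number by exactly~$13$. Substituting it for
every crossing makes $G$ planar and raises $\alpha(G)$ and $\alpha(G-e^*)$ by
the same amount.
\end{proof}

\subsection{Hardness of Determining Young Winners in the Plane}

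To treat all $p$ with $1<p<\infty$ at once, we use an auxiliary model. For a
voter $v=(X,Y)$ with $X\ne0$ and a candidate $d=(a,b)$, let
\[
\cost(v,d)=(Y-b)^2-aX .
\]

\begin{lemma}
\label{lem:cost}
Suppose that finitely many such voters rank finitely many candidates by
increasing cost, without ties. Then their profile is an $\ell_p^2$ profile for
every $1<p<\infty$.
\end{lemma}

\begin{proof}
Give the point $(s+t,s-t)$ the coordinates $[s,t]$. For $s\neq 0$ and
$|t|\le|s|/2$, Taylor expansion shows that its $\ell_p$ norm is
\[
2^{1/p}\Bigl(|s|+\frac{(p-1)t^2}{2|s|}+O\bigl(t^4/|s|^3\bigr)\Bigr).
\]
Place the voter $v=(X,Y)$ at $[X,\varepsilon Y]$ and the candidate $d=(a,b)$ at
$[(p-1)\varepsilon^2a/2,\ \varepsilon b]$. Their distance is
\[
2^{1/p}\Bigl(|X|+\frac{(p-1)\varepsilon^2}{2|X|}\,\cost(v,d)
+O(\varepsilon^4)\Bigr),
\]
so any sufficiently small $\varepsilon>0$ works.
\end{proof}

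For fixed $p$, the last implied constant is polynomially bounded in the
coordinates and $1/|X|$. Thus, for rational input, $\varepsilon$ needs only
polynomially many bits.

\begin{theorem}
\label{thm:plane}
Let $1<p<\infty$. Restricted to $\ell_p^2$ profiles, \YR{} and \YW{} are
$\parallelnp$-complete. In the high-multiplicity representation they are
$\pnp$-complete.
\end{theorem}

The reduction places two designated candidates almost at the origin. Nearby
rivals force the retained voters to come in roughly opposite pairs, as in
Plott's equilibrium condition~\cite{Plo67}. A pair matters against a further
rival only if it is not split between that rival and the designated candidates,
and we use this to encode an integer program. To keep the rivals from winning,
we replace each by a cycle of clones, an idea from~\cite{RSV03,FH18}. The
cycles are produced by almost opposite voters, as in the planar realization of
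majority graphs in~\cite{EST22}.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The upper bounds were noted in Section~\ref{sec:issues}. Given an instance of
\ISM, we construct a profile in the model of Lemma~\ref{lem:cost}. Let
$K=\max_i k_i$.

If a line misses the origin, we call the open side containing the origin its
\emph{near} side, and the other open side its \emph{far} side. Let $c=(0,0)$.
For a line $L$ with equation $Y=\sigma X+h$, $h\ne0$, let
$d(L)=(-4h\sigma,2h)$. Then
\begin{equation}
\label{eq:line}
\cost(v,c)-\cost(v,d(L))=4h\,(Y-\sigma X-h),
\end{equation}
so voters on the near side of $L$ prefer $c$, and voters on the far side
prefer~$d(L)$.

Let $z_i=(2^i,4^i)$ for $1\le i\le n$. Define lines as follows.
\begin{itemize}
\item For each edge $\{i,i'\}$, the \emph{edge line} through $z_i$ and $z_{i'}$
is $Y=(2^i+2^{i'})X-2^{i+i'}$. Its \emph{level} is~$K$.
\item For each vertex $i$, the \emph{vertex line} through $z_i$ is
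$Y=2^{-i}X+4^i-1$. Its level is~$k_i$.
\end{itemize}
None of these lines contains any further point $z_{i''}$. List them by
nonincreasing level, and insert $K$ \emph{doubling lines} into the list such
that each line of level $k$ is followed by exactly $k$ doubling lines. Call the
resulting list $L_1,\dots,L_J$, and write $L_j$ as $Y=\sigma_jX+h_j$. If $L_j$
is a doubling line, let $\sigma_j=-j$; its intercept is chosen below.

Any two of the numbers $0,2^1,\dots,2^n,\sigma_1,\dots,\sigma_J$ differ by at
least $2^{-n}$. Let $\gamma=2^{-n-2}$, and associate with each such number
$\sigma$ the \emph{cone}
\[
\Gamma(\sigma)=\{(X,Y): X\ne0,\ |Y/X-\sigma|<\gamma\}.
\]
The cones are disjoint. Each has a right half ($X>0$) and a left half ($X<0$).
We now create the voters and candidates in the following order.

\begin{itemize}
\item {\bf Voters representing vertices:} For each $i$, create one voter at
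each of
\[
v_i=z_i+(\eta,0),\qquad \bar v_i=z_i-(\eta,0),\qquad q_i=-\eta\,v_i .
\]
Choose $\eta>0$ so small that $v_i,\bar v_i$ are in the right half of
$\Gamma(2^i)$, that $q_i$ is on the near side of all edge and vertex lines, and
that $v_i,\bar v_i$ are on the same side as $z_i$ of each such line that
misses~$z_i$. An edge line through $z_i$ has $\bar v_i$ on its near side and
$v_i$ on its far side. For the vertex line through $z_i$ it is the other way
around.

\item {\bf Voters representing lines:} Process $j=1,\dots,J$ in turn. If $L_j$
is a doubling line, choose $h_j>0$ such that all voters created so far are on
its near side, and let $m_j=n+m_1+\dots+m_{j-1}$. Otherwise, let $\nu_j$ be the
number of points $z_i$ on its near side, and let $m_j=\nu_j+1$. Create $m_j$
voters at each of the two points
\[
u_j^{\pm}=(\pm R_j,\ \pm\sigma_jR_j+2h_j).
\]
Both are on the far side of $L_j$. Choose $R_j$ so large that both lie in
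$\Gamma(\sigma_j)$, and that they are separated by every edge line, vertex
line, and earlier doubling line other than $L_j$. This is possible because the
slopes are distinct.

\item {\bf Boundary lines:} For each cone $\Gamma(\sigma)$ and each
$\mu\in\{\sigma-\gamma,\sigma+\gamma\}$, take the two lines $Y=\mu X\pm\zeta$.
Choose $\zeta>0$ so small that $|Y-\mu X|>\zeta$ for all these $\mu$ and all
voters $(X,Y)$ created so far. Let $\mathcal{L}$ consist of $L_1,\dots,L_J$ and
the boundary lines.

\item {\bf Candidates:} For a number $0<\delta\le1$ to be chosen last, create
$c=(0,0)$ and $c'=\delta(-4,1)$. For each $L\in\mathcal{L}$, create three
\emph{clones}
\[
d_1(L)=d(L)-\delta(0,2/\gamma),\quad
d_2(L)=d(L)+\delta(2,0),\quad
d_3(L)=d(L)+\delta(0,2/\gamma).
\]

\item {\bf One extra voter, in the strict variant only:} Create a voter
$o=(\omega,0)$, with $\omega>0$ so small that $o$ is on the near side of every
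line in~$\mathcal{L}$.

\item {\bf Heavy voters:} Let $H$ be one more than the number of voters created
so far. Create $6H$ voters at points $sR\,(1,t\gamma/4)\in\Gamma(0)$ as
follows.
\[
\begin{array}{c|c|c}
(s,t)&\text{number of voters}&\text{order on the clones of each line}\\ \hline
(1,-3)&H&d_1>d_2>d_3\\
(1,1)&2H&d_2>d_3>d_1\\
(-1,-1)&2H&d_3>d_1>d_2\\
(-1,3)&H&d_1>d_2>d_3
\end{array}
\]
For such a voter, the costs of the three clones differ from that of $d(L)$ by
the entries of $-\delta\bigl(sR\,(-t,2,t)+O(1)\bigr)$, where the error is
bounded independently of $R$ and~$\delta$. Hence the last column is correct for
large~$R$. All slopes in $\mathcal{L}$ have absolute value at least $\gamma$,
whereas $|t\gamma/4|<\gamma$. So we may also choose $R$ so large that each line
in $\mathcal{L}$ separates the $3H$ left heavy voters from the $3H$ right ones,
and that the heavy voters satisfy the inequalities $|Y-\mu X|>\zeta$ above.
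\end{itemize}

No voter lies on the line $Y=2X$, and
$\cost(v,c)-\cost(v,c')=2\delta(Y-2X)-\delta^2$. By this and
Equation~(\ref{eq:line}), we can choose $\delta$ so small that all candidates
are distinct and the following hold.
\begin{itemize}
\item[(A)] Voters on the near side of $L\in\mathcal{L}$ prefer both $c$ and
$c'$ to all clones of~$L$. Voters on the far side prefer these clones to both
$c$ and~$c'$.
\item[(B)] A voter prefers $c'$ to $c$ if and only if the voter is above the
line $Y=2X$.
\end{itemize}
Any remaining ties are removed by translating all voters by
$(\kappa,\kappa^2)$ for a small $\kappa>0$. Indeed, the difference between the
costs of two distinct candidates is a nonconstant affine function of the voter.
The translation preserves all strict comparisons, so we ignore it from now on.
By Lemma~\ref{lem:cost}, we have defined an $\ell_p^2$ profile.

We may take all $h_j$ and $R_j$ to be integers, and step $j$ then increases the
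largest coordinate by a factor of at most $2^{O(n)}J^{O(1)}$. Each of the other
parameters is chosen once, subject to polynomially many explicit inequalities
of bounded degree. Thus all coordinates and multiplicities have polynomially
many bits and are computable in polynomial time. If all weights are~$1$, there
are no doubling lines, and the number of voters is polynomial.

To compute the scores, call a submultiset $W$ of the voters other than $o$
\emph{admissible} if every line in $\mathcal{L}$ has at least half of $W$ on
its near side. Let $x_i$, $\bar x_i$, and $y_j$ be the numbers of members of
$W$ at $v_i$, $\bar v_i$, and $u_j^+$, respectively.

\begin{lemma}
\label{lem:admissible}
$W$ is admissible if and only if the following conditions hold.
\begin{itemize}
\item[\rm(i)] The two halves of each cone contain equally many members of~$W$.
\item[\rm(ii)] For each edge or vertex line $L_j$, at least $y_j$ members of
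$W$ among $v_1,\bar v_1,\dots,v_n,\bar v_n$ are on the near side of~$L_j$.
\item[\rm(iii)] For each doubling line $L_j$, we have
$y_j\le\sum_i(x_i+\bar x_i)+y_1+\dots+y_{j-1}$.
\end{itemize}
In an admissible $W$, the margin of $c$ over $c'$ is $-2\bar x_1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:admissible}]
The two boundary lines of slope $\mu$ split $W$ in the same way, with near and
far exchanged. So both have at least half of $W$ on their near sides if and
only if the line $Y=\mu X$ bisects~$W$. As $\mu$ grows from $\sigma-\gamma$ to
$\sigma+\gamma$, the right half of $\Gamma(\sigma)$ passes from above this line
to below it, the left half passes from below to above, and no other voter
changes sides. Hence the conditions for the boundary lines imply~(i).
Conversely, (i) implies these conditions, since each of the lines $Y=\mu X$
separates the two halves of every cone.

Assume (i). Then $W$ has $x_i+\bar x_i$ members at $q_i$ and $y_j$ members
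at~$u_j^-$. Count the members of $W$ on the near side of $L_j$ minus those on
its far side. The heavy voters contribute~$0$, and the voters at $u_j^\pm$
contribute $-2y_j$. For an edge or vertex line, all other pairs $u_{j'}^\pm$
contribute~$0$. Since $q_i$ is on the near side, the voters $v_i,\bar v_i,q_i$
contribute twice the number of members of $W$ among $v_i,\bar v_i$ on the near
side. This gives~(ii). For a doubling line, the later pairs contribute $0$ and
all earlier voters are on the near side. This gives~(iii).

Finally, the line $Y=2X$ separates the halves of every cone except $\Gamma(2)$.
In that cone, $v_1$ is below the line, and $\bar v_1$ and $q_1$ are above it.
By~(B), the margin of $c$ over $c'$ is
$x_1-\bar x_1-(x_1+\bar x_1)=-2\bar x_1$.
\end{proof}

We return to the proof of Theorem~\ref{thm:plane}. Let $M_{\rm in}$ and
$M_{\rm out}$ be the largest sizes of an admissible $W$ with $\bar x_1=0$ and
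with $\bar x_1=1$, respectively. A largest such $W$ contains all heavy voters.
It satisfies $x_i+\bar x_i\le1$, because there is only one voter at~$q_i$.
Equality holds, since otherwise we could add $v_i$ and~$q_i$. Thus
\[
\|W\|=6H+2(n+y_1+\dots+y_J).
\]
Fix $I=\{i:x_i=1\}$. It is best to make $y_1,y_2,\dots$ in turn as large as
Lemma~\ref{lem:admissible} and the bounds $y_j\le m_j$ allow. For the vertex
line of $i$, this gives $y_j=\nu_j+1$ if $i\in I$, and $y_j=\nu_j$ otherwise.
For an edge line, it gives $y_j=\nu_j$ if both ends are in $I$, and
$y_j=\nu_j+1$ otherwise. Each doubling line doubles the partial sum
$n+y_1+\dots+y_{j-1}$. Hence, for some $M$ independent of~$I$,
\[
\|W\|=M+2\Bigl(\,\sum_{i\in I}2^{k_i}
-2^K\cdot(\text{number of edges inside }I)\Bigr).
\]
If $I$ contains an edge, removing an end other than vertex~$1$ does not decrease
this expression. Therefore,
\begin{equation}
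\label{eq:M}
M_{\rm in}=M+2\alpha_{\rm in},\qquad M_{\rm out}=M+2\alpha_{\rm out}.
\end{equation}

In the weak variant, (A) and Lemma~\ref{lem:admissible} show that $c$ has score
$M_{\rm in}$ and $c'$ has score $\max\{M_{\rm in},M_{\rm out}\}$. In the strict
variant, neither $c$ nor $c'$ can defeat the clones of two parallel boundary
lines without the voter~$o$. In $W\cup\{o\}$, they defeat all clones if and
only if $W$ is admissible, and then the margin of $c$ over $c'$ is
$1-2\bar x_1$. So their scores are $M_{\rm in}+1$ and $M_{\rm out}+1$. In both
variants, by Equation~(\ref{eq:M}), the score of $c$ is at least that of $c'$
if and only if $\alpha_{\rm in}\ge\alpha_{\rm out}$. By Lemma~\ref{lem:source},
this proves the claims for \YR.

For \YW, observe that each clone is ranked below some other fixed clone by $4H$
heavy voters. Fewer than $3H$ voters disagree with them, so each clone has
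score less than $6H\le M_{\rm in}$. Thus $c$ is a winner if and only if its
score is at least that of~$c'$.
\end{proof}

\subsection{Hardness of Determining Young Winners in Three Dimensions}

For the two remaining norms we use Schnyder's theorem~\cite{Sch89,Sch90} in the
following form. Given a planar graph, one can compute in polynomial time three
linear orders on its vertices such that, for every edge $e$ and every vertex
$i\notin e$, the vertex $i$ precedes both ends of $e$ in at least one of the
orders. This lets us encode the graph near a corner of the unit ball. The
counting argument with the auxiliary candidate $a$ below is adapted
from~\cite{RSV03}.

\begin{theorem}
\label{thm:space}
Let $p\in\{1,\infty\}$. Restricted to $\ell_p^3$ profiles, \YR{} and \YW{} are
$\parallelnp$-complete.
\end{theorem}

\begin{proof}
Let $(G,e^*)$ be an instance of \PNE{} with vertices $1,\dots,n$. Let
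$H=2n+4$, and let $\theta$ be the margin that a winner needs: $\theta=1$ in the
strict variant and $\theta=0$ in the weak one.

We begin in the $\ell_\infty$ plane. Create candidates
\[
c=(0,0),\quad c'=(2\lambda,-2\lambda),\quad a=(1,-3),\quad b=(6,-2),\quad
f=(-2,3),
\]
where $\lambda>0$ is small, and one candidate $d_e$ at $(8,4)$ for each
edge~$e$. The following table lists the voters, their distances from the
candidates, and their preference between $c$ and~$c'$. The voters at $U$ are
called $v_1,\dots,v_n$.
\[
\begin{array}{l|c|ccccc|c}
\text{position}&\text{number of voters}&c&a&b&f&d_e&\text{prefers}\\ \hline
U=(4,0)&n&4&3&2&6&4&c'\\
A_1=(7,-6)&H&7&6&4&9&10&c'\\
A_2=(0,-4)&H&4&1&6&7&8&c'\\
Z_1=(2,7)&H&7&10&9&4&6&c\\
Z_2=(5,6)&H+n&6&9&8&7&3&c\\
Z_3=(7,6)&1&7&9&8&9&2&c'\\
O=(0,1)&1+\theta&1&4&6&2&8&c
\end{array}
\]
We embed this plane isometrically in $\ell_p^3$ and move each $v_i$ and each
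$d_e$ by a multiple of~$\lambda$. For small $\lambda$, this preserves the strict
inequalities between the distances in each row. We will arrange that the $v_i$
still prefer $c'$ to $c$, and that the following hold.
\begin{itemize}
\item[(C)] The voter $v_i$ prefers $d_e$ to $c$ if and only if $i\in e$.
\item[(D)] The same is true with $c'$ in place of $c$, except that only one of
the two ends of $e^*$ prefers $d_{e^*}$ to~$c'$.
\end{itemize}

For $k=1,2,3$, let $\rho_k(i)$ be four times the position of $i$ in the $k$-th
Schnyder order. Let $\rho_k(e)=\min_{i\in e}\rho_k(i)-3$ for $e\ne e^*$, and
$\rho_k(e^*)=\min_{i\in e^*}\rho_k(i)-1$. Put
$\pi=(4n\rho_1,4n\rho_2,\rho_3)$. For a vertex $i$ and an edge $e$, write
$g=\pi(e)-\pi(i)$ and $\Delta=\max\{g_1,g_2,g_3\}$. If $i\notin e$, then
$\Delta\ge1$. If $i\in e$, then $\Delta\le-3$, with one exception: $\Delta=-1$
if $e=e^*$ and $i$ is the end that comes first in the third order.

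\begin{itemize}
\item {\bf The case $p=\infty$:} Embed the plane by $(x,y)\mapsto(x,y,y)$. Put
$d_e$ at $(8,4,4)+\lambda\pi(e)$. Put $v_i$ at $(4,0,0)+\lambda u$, where $u$
solves $u+u_1(1,1,1)=\pi(i)$. For small $\lambda$, the distance from $v_i$ to
$c$ is $4+\lambda u_1$. The distances from $v_i$ to $c'$ and to $d_e$ differ
from it by $-2\lambda$ and by $\lambda\Delta$, respectively. This gives (C)
and~(D).

\item {\bf The case $p=1$:} Use the norm $\max\{|x|,|y|\}+|z|$, which is the
$\ell_1$ norm of $(\frac{x+y}2,\frac{x-y}2,z)$, and embed the plane as $z=0$.
Let $T$ be the invertible map $w\mapsto(w_1-w_3,\,w_2+w_3,\,w_1+w_3)$. If
$g=Tw$, then
\begin{equation}
\label{eq:four}
\max\{w_1,w_2\}+|w_3|=\max\{g_1,\,g_2,\,g_3,\,g_1+g_2-g_3\}.
\end{equation}
Put $d_e$ at $(8,4,0)+\lambda T^{-1}\pi(e)$. Put $v_i$ at $(4,0,0)+\lambda u$,
where $u+(u_1+|u_3|)(1,1,0)=T^{-1}\pi(i)$; this determines $u_3$, $u_1$, and
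$u_2$ in turn. For small $\lambda$, the distance from $v_i$ to $c$ is
$4+\lambda(u_1+|u_3|)$. The distances from $v_i$ to $c'$ and to $d_e$ differ
from it by $-2\lambda$ and by $\lambda$ times the right-hand side
of~(\ref{eq:four}), taken at $g=\pi(e)-\pi(i)$. If $i\notin e$, this is
positive. If $i\in e$, then $g_1,g_2\le-4n\le g_3$, so the fourth term is at
most $g_3$ and the maximum is~$\Delta$. Again (C) and~(D) follow.
\end{itemize}

To remove the remaining ties, move the $j$-th candidate by
$8^{-j}\kappa\,(1,2,4)$ in the standard coordinates of $\ell_p^3$. For small
$\kappa>0$, its distance from any voter changes by an amount whose absolute
value is between $8^{-j}\kappa$ and $7\cdot8^{-j}\kappa$. These ranges are
disjoint, so all ties are broken, and all strict comparisons are preserved.
Polynomially many bits suffice for $\lambda$ and~$\kappa$.

Let $(\hat c,\hat G)$ be either $(c,G)$ or $(c',G-e^*)$. We claim that the
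score of $\hat c$ is
\begin{equation}
\label{eq:score3}
4H+2\alpha(\hat G)+\theta .
\end{equation}
For a submultiset $W$ of the voters, let $x$ count its members from
$U,A_1,A_2$, and let $z$ count those from $Z_1,Z_2,Z_3$. Let
$I=\{i:v_i\in W\}$, and let $t_e$ be the number of $i\in I$ for which $v_i$
prefers $d_e$ to~$\hat c$. The margins of $\hat c$ over $a$ and over $d_e$ are
at most
\[
z-x+1+\theta\qquad\text{and}\qquad x-z-2t_e+1+\theta,
\]
with equality if $W$ contains all voters at~$O$.

Suppose that all margins of $\hat c$ in $W$ are at least~$\theta$. Then
$2t_e\le x-z+1\le2$ for every~$e$, so $I$ is independent in $\hat G$ by (C)
and~(D). If $I$ contains a vertex that is not isolated in $\hat G$, then some
$t_e$ equals~$1$, so $z=x-1$ and $x\le2H+\alpha(\hat G)$. Otherwise, $I$ is not
a maximal independent set, because $\hat G$ has an edge. Then
$x\le2H+\alpha(\hat G)-1$ and $z\le x+1$. In both cases,
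$\|W\|\le x+z+1+\theta$ is at most~(\ref{eq:score3}).

Conversely, let $W$ consist of the voters of a maximum independent set of
$\hat G$, all voters at $A_1$, $A_2$, $Z_1$, and $O$, and $H+\alpha(\hat G)-1$
voters at~$Z_2$. If $\hat c=c'$, replace one voter at $Z_2$ by the voter
at~$Z_3$. The size of $W$ is~(\ref{eq:score3}). Since $z=x-1$ and all
$t_e\le1$, the margins of $\hat c$ over $a$ and all $d_e$ are at
least~$\theta$. Its margin over the other designated candidate is $\theta$ if
$\hat c=c$, and $2-\theta$ if $\hat c=c'$. Finally, $W$ has at least $H$ voters
at each of $A_1,A_2,Z_1,Z_2$, and there are fewer than $5H$ voters in all. So
$\hat c$ defeats $b$ with the votes from $A_2,Z_1,Z_2$, and it defeats $f$ with
the votes from $A_1,A_2,Z_2$. This proves the claim. Hence the score of $c$ is
at least that of $c'$ if and only if $\alpha(G)=\alpha(G-e^*)$, which settles
\YR.

We have just seen that at least $3H$ voters prefer $c$ to $b$, and at least
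$3H$ prefer $c$ to~$f$. Likewise, the voters at $A_1,Z_1,Z_2$ prefer $b$
to~$a$, and those at $A_1,A_2,Z_1$ prefer $f$ to every~$d_e$. Thus each
candidate other than $c$ and $c'$ has fewer than $2H$ supporters in some
pairwise contest, and its score is less than~$4H$. This settles \YW.
\end{proof}

\section{Young Elections in the $\ell_1$ and $\ell_\infty$ Planes}
\label{sec:easy}

The $\ell_1$ and $\ell_\infty$ planes are isometric, and they contain the line.
It therefore remains to treat $\ell_\infty^2$ profiles. It is classical that a
coordinatewise median of the voters is unbeaten in the $\ell_1$
plane~\cite{WT74}. This does not determine Young winners, since there need not
be a candidate at that point. We prove instead that the linear relaxation of
the score problem, which goes back to Young~\cite{You77}, has enough integer
points.

Let the profile have $t$ distinct orders with multiplicities
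$u=(u_1,\dots,u_t)$, and let $c$ be the candidate whose score we want. For the
analysis only, fix an embedding with $c$ at the origin and one point for each
distinct order. The $i$-th order prefers $d$ to $c$ if and only if $d\in Q_i$,
where $Q_i$ is an open axis-parallel square with the origin on its boundary.
Since preferences are strict, a small perturbation ensures that the origin is
not a corner of any $Q_i$ and that no other candidate lies on a coordinate
axis.

Denote the open quadrants by $\NE$, $\NW$, $\SE$, and $\SW$. Each square meets
exactly two quadrants, which are adjacent, and it meets each of them in a
rectangle with a corner at the origin. For $x\in\mathbb{R}^t$, a point $d$, and
a quadrant~$q$, write
\[
|x|=\sum_i x_i,\qquad x(d)=\sum_{i:\,d\in Q_i}x_i,\qquad
x(q)=\sum_{i:\,Q_i\cap q\ne\emptyset}x_i .
\]
In the next two lemmas, $u\ge0$ is any integer vector, $n$ is an integer, and
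$D$ is a finite set of points off the axes with integer capacities $\capa(d)$.
Let
\[
P(D)=\{x\in\mathbb{R}^t:\ 0\le x\le u,\ |x|=n,\
x(d)\le\capa(d)\text{ for all }d\in D\}.
\]
An \emph{exchange} increases one coordinate by $1$ and decreases another
by~$1$.

\begin{lemma}
\label{lem:half}
Suppose that $D$ is contained in two adjacent quadrants and that
$P(D)\ne\emptyset$. Then $P(D)$ contains an integer point, and any two of its
integer points are connected by a sequence of exchanges within $P(D)$.
\end{lemma}

\begin{proof}
By symmetry, let $D\subseteq\NE\cup\SE$. Number the squares by nondecreasing
abscissa of their right sides. For $i<j$ and $d,d'\in D\cap Q_i$, the following
hold.
\begin{itemize}
\item[(a)] If $d$ and $d'$ are in the same quadrant, $d'$ is no farther from
the horizontal axis than $d$, and $d\in Q_j$, then $d'\in Q_j$.
\item[(b)] If $d$ and $d'$ are in different quadrants, then $Q_j$ contains at
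least one of them.
\end{itemize}
Indeed, both abscissas are in the horizontal range of $Q_j$, and the vertical
range of $Q_j$ is an interval whose closure contains~$0$. This gives~(a).
In~(b), the left side of $Q_i$ is on the vertical axis, so $Q_j$ is at least as
large as~$Q_i$. Its vertical range is therefore too long to fit between the
ordinates of $d$ and~$d'$.

Let $g$ be the lexicographically largest point of $P(D)$. Suppose that
$g_1,\dots,g_{i-1}$ are integers, and put
\[
n'=n-\sum_{j<i}g_j,\qquad \res(d)=\capa(d)-\sum_{j<i:\,d\in Q_j}g_j .
\]
Let $A$ and $B$ be the minima of $\res$ on $D\cap Q_i\cap\NE$ and on
$D\cap Q_i\cap\SE$, with $\min\emptyset=\infty$. Define the integer
\[
m=\min\{u_i,\ n',\ A,\ B,\ A+B-n'\}.
\]
Consider any $x\in P(D)$ that agrees with $g$ in the first $i-1$ coordinates.
Then $x_i\le m$. Only the last bound needs proof: if $A$ and $B$ are finite,
adding the two constraints that attain them and using (b) gives
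$A+B\ge 2x_i+\sum_{j>i}x_j=n'+x_i$.

Suppose that $x_i<m$. Call $d\in D\cap Q_i$ \emph{tight} if $x(d)=\capa(d)$. We
claim that some $Q_j$ with $j>i$ and $x_j>0$ contains all tight points. By~(a),
it suffices to consider in each quadrant a tight point farthest from the
horizontal axis. If there is no tight point, the claim follows from $x_i<n'$.
If there is one such point~$d$, it follows from $x_i<\res(d)$. If there are
two, $d$ and $d'$, and no such $Q_j$ contains both, then
\[
A+B\le\res(d)+\res(d')\le2x_i+\sum_{j>i}x_j=n'+x_i,
\]
contradicting $x_i<m$. This proves the claim.

Thus, if $x_i<m$, we can move a small positive amount from $x_j$ to $x_i$
without leaving $P(D)$, and we can move a whole unit if $x$ is integral. For
$x=g$ this is impossible, so $g_i=m$. By induction, $g$ is integral. If $x\ne g$
is an integer point of $P(D)$, apply the argument at the first coordinate where
they differ. It yields an exchange that increases $x$ lexicographically.
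Repeating this leads to~$g$.
\end{proof}

\begin{lemma}
\label{lem:full}
Suppose that $\capa(d)+\capa(d')\ge n$ whenever $d,d'\in D$ lie in opposite
quadrants. If $P(D)\ne\emptyset$, then $P(D)$ contains an integer point.
\end{lemma}

\begin{proof}
Let $D_q=D\cap q$, and let $-q$ be the quadrant opposite to~$q$. By hypothesis,
there are integers $\tau_q$ with $\tau_q+\tau_{-q}=n$ and $\tau_q\le\capa(d)$
for all $d\in D_q$. For $x\in P(\emptyset)$, let $\phi_q(x)=x(q)-\tau_q$. Then
$\phi_{-q}=-\phi_q$, and $\phi_q(x)\le0$ implies $x\in P(D_q)$.

Take $x\in P(D)$. After a rotation, $\phi_\NE(x)\ge0$ and $\phi_\SE(x)\ge0$. By
Lemma~\ref{lem:half}, there is an integer point $g\in P(D_\NE\cup D_\SE)$. If
$\phi_\NE(g)\ge0$ and $\phi_\SE(g)\ge0$, then $g\in P(D)$. Otherwise, the
segment from $x$ to $g$ contains a point $x'$ at which both functions are
nonnegative and one of them vanishes. After a reflection in the horizontal axis
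if necessary,
\[
x'\in P(D_\NE),\qquad \phi_\NE(x')\ge0,\qquad \phi_\SE(x')=\phi_\NW(x')=0 .
\]

A point of $\SE$ sufficiently close to the origin lies in exactly the squares
that meet~$\SE$. Add such a point to $D_\NE$, with capacity~$\tau_\SE$. Since
$x'$ is feasible, Lemma~\ref{lem:half} gives an integer point of $P(D_\NE)$
with $\phi_\SE\le0$. The same argument with $\NW$ in place of $\SE$ gives one
with $\phi_\SE\ge0$. These two points are connected by exchanges within
$P(D_\NE)$, and an exchange alters $\phi_\SE$ by at most~$1$. So there is an
integer point $g'\in P(D_\NE)$ with $\phi_\SE(g')=0$.

If $\phi_\NE(g')\ge0$, then $g'\in P(D)$. Otherwise, the segment from $x'$ to
$g'$ contains a solution of
\[
0\le y\le u,\qquad y(q)=\tau_q\ \text{ for all four quadrants }q .
\]
Each square meets exactly one of $\NE,\SW$ and exactly one of $\NW,\SE$. The
matrix of these four equations is thus the incidence matrix of a bipartite
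multigraph, and it is totally unimodular. Hence the system has an integer
solution, and every solution belongs to $P(D)$.
\end{proof}

For a candidate $d$, the linear form $x(d)$ can be read off the preference
orders. So the following linear program does not depend on the embedding:
\begin{equation}
\label{eq:lp}
Y^*=\max\{\,|x| :\ 0\le x\le u,\ 2x(d)\le|x|\text{ for all }d\in C-\{c\}\,\}.
\end{equation}

\begin{theorem}
\label{thm:easy}
For $\ell_1^2$ and $\ell_\infty^2$ profiles, both Young scores can be computed
in polynomial time from the preference orders alone, even in the
high-multiplicity representation. Moreover, if $c$ is not a weak Condorcet
winner, then $\WYS(C,c,V)=2\lfloor Y^*/2\rfloor$.
\end{theorem}

\begin{proof}
Let $D=C-\{c\}$. In either variant, we first test whether the score is $\|V\|$,
and we assume that it is not.

Consider the weak variant. If $c$ is a weak Condorcet winner among an odd
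number of voters, then all its margins are positive, and any further voter can
be added. So the score is even, and it is at most $2k$ for
$k=\lfloor Y^*/2\rfloor$. Scale an optimal solution of~(\ref{eq:lp}) down to
$|x|=2k$. This shows that $P(D)\ne\emptyset$ for $n=2k$ and $\capa\equiv k$. By
Lemma~\ref{lem:full}, the score is exactly~$2k$.

In the strict variant, the same parity argument shows that the score is zero or
odd. For each set $F\subseteq\{1,\dots,t\}$ with at most four elements, consider
the system
\begin{equation}
\label{eq:strict}
0\le x\le u,\qquad x_i\ge1\ \ (i\in F),\qquad 2x(d)+1\le|x|\ \ (d\in D).
\end{equation}
Compute the range of $|x|$ by linear programming, and fix $|x|$ to be the
largest odd integer $2k+1$ in that range. Then, for $i=1,\dots,t$, compute the
range of $x_i$ in the current system, and fix $x_i$ to be any integer in it.
Abandon $F$ if one of these steps is impossible. Output the largest value
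$2k+1$ obtained from a set that is not abandoned, or $0$ if there is none.

The output is never too large, since a completed run exhibits a submultiset of
size $2k+1$ in which $c$ is a Condorcet winner. Conversely, suppose that the
score is positive and is attained by the integer vector~$w$. We construct a set
$F$ that yields the score. One of $w(\NE)$ and $w(\SW)$ is at least $|w|/2$;
say the first. Among the squares with $w_i>0$ that meet $\NE$, select one whose
right side is leftmost and one whose top side is lowest. A candidate
$d\in\NE$ in both would be in all these squares, contrary to $w(d)<|w|/2$.
Neither selected square meets $\SW$. Select at most two more squares in the
same way for the pair $\NW,\SE$, and let $F$ be the set of selected indices.
Then:
\begin{quote}
For any $d,d'\in D$ in opposite quadrants, there is an $i\in F$ such that $Q_i$
contains neither $d$ nor~$d'$.
\end{quote}

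For this $F$, the vector $w$ satisfies~(\ref{eq:strict}), so $2k+1\ge|w|$. At
every later stage, the system is feasible and has the form
\[
l\le x\le u',\qquad |x|=2k+1,\qquad x(d)\le k\ \ (d\in D),
\]
where $l\ge0$ and $u'$ are integer vectors and $l_i\ge1$ for $i\in F$. In the
variables $x-l$, this is a polytope $P(D)$ with $n=2k+1-|l|$ and
$\capa(d)=k-l(d)$. If $d$ and $d'$ lie in opposite quadrants, no square contains
both, and some square with $l_i\ge1$ contains neither. Hence
$l(d)+l(d')\le|l|-1$, that is, $\capa(d)+\capa(d')\ge n$. By
Lemma~\ref{lem:full}, the system has an integer solution, so the range of the
next coordinate contains an integer. Thus $F$ is never abandoned.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{High-Multiplicity Young and Dodgson Elections}
\label{sec:hm}

The \emph{Dodgson score} of a candidate is the least number of swaps of adjacent
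candidates in the votes that make it a Condorcet winner. The problems
\texttt{Dodgson Winner} and \texttt{Dodgson Ranking} are defined as in
Section~\ref{sec:issues}, with lower scores being better. When voters are
listed one by one, the Dodgson and Young problems have the same
complexity~\cite{HHR97,RSV03}. Binary multiplicities separate them, unless
$\parallelnp=\pnp$.

\begin{theorem}
For unrestricted profiles in the high-multiplicity representation, \YW{} and
\YR{} are $\pnp$-complete, whereas \textup{\texttt{Dodgson Winner}} and
\textup{\texttt{Dodgson Ranking}} are $\parallelnp$-complete.
\end{theorem}

\begin{proof}
The claim for Young elections follows from Theorem~\ref{thm:plane} and the
upper bound in Section~\ref{sec:issues}. The lower bound for Dodgson elections
is in~\cite{HHR97}. For the upper bound, we write the integer program of
Bartholdi et al.~\cite{BTT89} in cumulative variables.

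Let the $t$ distinct orders have multiplicities $u_1,\dots,u_t$, and fix a
candidate~$c$. Only swaps that raise $c$ are useful. Let $d_{ij}$ be the
candidate $j$ places above $c$ in the $i$-th order, if there is one, and let
$z_{ij}$ count the voters with that order in whose votes $c$ is raised by at
least $j$ places. Let $N_d$ be the number of voters who prefer $c$ to~$d$. The
Dodgson score of $c$ is the minimum of $\sum_{i,j}z_{ij}$ over the integer
solutions of the constraints:
\begin{itemize}
\item[(1)] $u_i\ge z_{i1}\ge z_{i2}\ge\dots\ge0$ for each $i$;
\item[(2)] $N_d+\sum_{i,j:\,d_{ij}=d}z_{ij}\ge\lfloor\|V\|/2\rfloor+1$ for each
$d\ne c$.
\end{itemize}
Compute the optimum $\Lambda_c$ of the linear relaxation. Rounding all variables
up preserves both sets of constraints, so the score lies between $\Lambda_c$
and $\Lambda_c+t\|C\|$. For every candidate $c$ and every integer $k$ in this
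interval, ask an NP oracle whether the integer program has a solution of value
at most~$k$. These polynomially many parallel queries determine all scores.
\end{proof}

Theorems~\ref{thm:plane} and~\ref{thm:easy} also classify the high-multiplicity
Young problems for $\ell_p^r$ profiles whenever $1<p<\infty$ or $r\le2$. For
$p\in\{1,\infty\}$ and fixed $r\ge3$, the high-multiplicity problems are
$\parallelnp$-hard and belong to $\pnp$; we leave their exact complexity open.

\begin{thebibliography}{LWWC15}
\small

\bibitem[BBHH15]{BBHH15}
F.~Brandt, M.~Brill, E.~Hemaspaandra, and L.~Hemaspaandra.
Bypassing combinatorial protections: Polynomial-time algorithms for
single-peaked electorates.
{\em Journal of Artificial Intelligence Research}, 53:439--496, 2015.

\bibitem[BGM16]{BGM16}
M.~de Berg, J.~Gudmundsson, and M.~Mehr.
Faster algorithms for computing plurality points.
In {\em Proceedings of the Symposium on Computational Geometry}, article~32,
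2016.

\bibitem[BTT89]{BTT89}
J.~Bartholdi III, C.~Tovey, and M.~Trick.
Voting schemes for which it can be difficult to tell who won the election.
{\em Social Choice and Welfare}, 6:157--165, 1989.

\bibitem[ELP25]{ELP25}
E.~Elkind, M.~Lackner, and D.~Peters.
Preference restrictions in computational social choice: A survey.
arXiv:2205.09092, version~2, 2025.

\bibitem[EST22]{EST22}
B.~Escoffier, O.~Spanjaard, and M.~Tydrichov\'a.
Weighted majority tournaments and Kemeny ranking with 2-dimensional Euclidean
preferences.
{\em Discrete Applied Mathematics}, 318:6--12, 2022.

\bibitem[FH18]{FH18}
Z.~Fitzsimmons and E.~Hemaspaandra.
Election score can be harder than winner.
arXiv:1806.08763, 2018.

\bibitem[FH19]{FH19}
Z.~Fitzsimmons and E.~Hemaspaandra.
High-multiplicity election problems.
{\em Autonomous Agents and Multi-Agent Systems}, 33, 2019.
See also Appendix~A.2 of arXiv:1611.08927.

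\bibitem[FKO22]{FKO22}
P.~Faliszewski, A.~Karpov, and S.~Obraztsova.
The complexity of election problems with group-separable preferences.
{\em Autonomous Agents and Multi-Agent Systems}, 36, 2022.

\bibitem[GJS76]{GJS76}
M.~Garey, D.~Johnson, and L.~Stockmeyer.
Some simplified NP-complete graph problems.
{\em Theoretical Computer Science}, 1:237--267, 1976.

\bibitem[HHR97]{HHR97}
E.~Hemaspaandra, L.~Hemaspaandra, and J.~Rothe.
Exact analysis of Dodgson elections: Lewis Carroll's 1876 voting system is
complete for parallel access to NP.
{\em Journal of the ACM}, 44:806--825, 1997.

\bibitem[HSV05]{HSV05}
E.~Hemaspaandra, H.~Spakowski, and J.~Vogel.
The complexity of Kemeny elections.
{\em Theoretical Computer Science}, 349:382--391, 2005.

\bibitem[Kre88]{Kre88}
M.~Krentel.
The complexity of optimization problems.
{\em Journal of Computer and System Sciences}, 36:490--509, 1988.

\bibitem[LWWC15]{LWWC15}
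W.-Y.~Lin, Y.-W.~Wu, H.-L.~Wang, and K.-M.~Chao.
Forming plurality at minimum cost.
In {\em Proceedings of WALCOM}. Springer, 2015.

\bibitem[MF17]{MF17}
K.~Magiera and P.~Faliszewski.
How hard is control in single-crossing elections?
{\em Autonomous Agents and Multi-Agent Systems}, 31, 2017.

\bibitem[PL20]{PL20}
D.~Peters and M.~Lackner.
Preferences single-peaked on a circle.
{\em Journal of Artificial Intelligence Research}, 68:463--502, 2020.

\bibitem[Plo67]{Plo67}
C.~Plott.
A notion of equilibrium and its possibility under majority rule.
{\em American Economic Review}, 57:787--806, 1967.

\bibitem[RSV03]{RSV03}
J.~Rothe, H.~Spakowski, and J.~Vogel.
Exact complexity of the winner problem for Young elections.
{\em Theory of Computing Systems}, 36:375--386, 2003.
Section numbers refer to arXiv:cs/0112021.

\bibitem[Sch89]{Sch89}
W.~Schnyder.
Planar graphs and poset dimension.
{\em Order}, 5:323--343, 1989.

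\bibitem[Sch90]{Sch90}
W.~Schnyder.
Embedding planar graphs on the grid.
In {\em Proceedings of the First ACM-SIAM Symposium on Discrete Algorithms},
pages 138--148, 1990.

\bibitem[WT74]{WT74}
R.~Wendell and S.~Thorson.
Some generalizations of social decisions under majority rule.
{\em Econometrica}, 42:893--912, 1974.

\bibitem[You77]{You77}
H.~P.~Young.
Extending Condorcet's rule.
{\em Journal of Economic Theory}, 16:335--353, 1977.

\end{thebibliography}

\end{document}
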